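\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\E}{\mathscr E}
\newcommand{\NN}{\mathscr N}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\VQ}{{\rm Vec}_{\mathfrak Q}}
\newcommand{\KSp}{K\!Sp}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\rend}{\hfill$\blacktriangleleft$}

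\begin{document}

\title[A complete invariant for ``Quaternionic'' bundles]{A complete invariant for ``Quaternionic'' vector bundles:\\ systems of type {\bf AII} in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf MSC2020} Primary: 57R22; Secondary: 55N25, 55R91, 19L64}
\thanks{{\bf Keywords.} Topological insulators, ``Quaternionic'' vector bundle, FKMM-invariant, equivariant obstruction theory, unstable phases.}

\begin{abstract}
We classify ``Quaternionic'' vector bundles over every $\Z_2$-CW-complex of dimension $d\leqslant4$, with no hypothesis on the fixed point set. In even rank the isomorphism classes correspond bijectively to the elements of one integral cohomology group, through a characteristic class that refines both the FKMM-invariant and the second Chern class. In rank at least four the bijection persists for $d=5$ if the fixed point set has dimension at most four. These ranges are optimal, and we describe the additional invariant that appears in dimension five. We also classify the bundles of rank two over the time-reversal spheres and tori of dimension $5,6,7$, which lie outside the stable range. Over the tori, their existence is governed by divisibility conditions on the number of fixed points with negative Fu-Kane-Mele sign.
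\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gapped quantum systems with an odd time-reversal symmetry form the class {\bf AII} of topological insulators. Their spectral subspaces define \emph{``Quaternionic'' vector bundles} \cite{Du}, or \emph{$\Q$-bundles}, over an involutive parameter space $(X,\tau)$. To enumerate the phases one has to compute the set $\VQ^n(X,\tau)$ of isomorphism classes of $\Q$-bundles of rank $n$.

De Nittis and Gomi \cite{DG1} studied this problem with the \emph{FKMM-invariant}
\[
\kappa:\VQ^{2m}(X,\tau)\longrightarrow H^2_{\Z_2}(X|X^\tau,\Z(1)),
\]
which originates in \cite{FKMM} and generalizes the Fu-Kane-Mele index \cite{FKM}. They considered \emph{FKMM-spaces}: compact connected spaces with a finite, non-empty fixed point set $X^\tau$ and with $H^2_{\Z_2}(X,\Z(1))=0$. For these, $\kappa$ is injective in dimension $d\leqslant3$. For $d=4$ they stated that the pair $(\kappa,c_2)$ is injective if $X$ is also a closed oriented manifold with smooth involution. They proved this under a further assumption, and computed the image for the time-reversal (TR) sphere and torus. The hypotheses for $d\leqslant 3$ were removed in \cite{DG2,DG3,DG4}. The last of these papers shows that $\kappa$ is always bijective for $d\leqslant3$ and surjective for $d=4$, but this leaves the fibers of $\kappa$ in dimension four undetermined.

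The present paper contains the following results.
\begin{itemize}
\item A single characteristic class $\cc$ classifies $\Q$-bundles of even rank bijectively over \emph{every} $\Z_2$-CW-complex of dimension $d\leqslant4$. The pair $(\kappa,c_2)$ is not complete in this generality, and we determine exactly when it is.
\item We find the optimal range in which $\cc$ is complete, and we describe its fibers in dimension five.
\item We classify $\Q$-bundles of rank two over TR-spheres and TR-tori for $d\leqslant7$. Together with the known stable groups, this settles all ranks over these spaces.
\end{itemize}

The new class takes its values in the ordinary cohomology of an auxiliary space. Throughout, $(X,\tau)$ is a $\Z_2$-CW-complex and $\ov X:=X/\tau$.

\begin{definition}[Twistor space]
The \emph{twistor space} $\wh X$ is the quotient of $X\times\Sp^2$ by the relations
\[
(x,v)\sim(\tau(x),-v)\quad\text{for all }x,\qquad\qquad (x,v)\sim(x,v')\quad\text{for }x\in X^\tau .
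\]
We write $q:X\times\Sp^2\to\wh X$ and $p:\wh X\to\ov X$ for the natural maps.
\end{definition}

Thus $p$ has fiber $\Sp^2$ over a free orbit and is one-to-one over $X^\tau$. Let $t$ be the generator of $H^1_{\Z_2}(\{\ast\},\Z(1))\simeq\Z_2$. The cohomology of $\wh X$ is computed by a Gysin sequence (Proposition \ref{prop:gysin}):
\begin{equation}\label{eq:gysin}
\begin{split}
\cdots\to H^{n-3}_{\Z_2}(X|X^\tau,\Z(1))&\xrightarrow{\,t^3\,}H^n(\ov X,\Z)\xrightarrow{\,p^*\,}H^n(\wh X,\Z)\\
&\xrightarrow{\,p_*\,}H^{n-2}_{\Z_2}(X|X^\tau,\Z(1))\xrightarrow{\,t^3\,}H^{n+1}(\ov X,\Z)\to\cdots
\end{split}
\end{equation}
Let $h$ be the positive generator of $H^2(\Sp^2,\Z)$.

\begin{theorem}[The complete invariant]\label{thm:main}
Each $\Q$-bundle $\E$ of even rank has a class $\cc(\E)\in H^4(\wh X,\Z)$, natural under equivariant maps, such that
\begin{gather}
p_*\cc(\E)=\kappa(\E),\qquad q^*\cc(\E)=c_2(\E)\times1+c_1(\E)\times h,\label{eq:props}\\
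\cc(\E\oplus\E')=\cc(\E)+\cc(\E')+p^*\big(\kappa(\E)\,\kappa(\E')\big).\label{eq:whitney}
\end{gather}
The map
\[
\cc:\VQ^{2m}(X,\tau)\longrightarrow H^4(\wh X,\Z)
\]
is surjective if $\dim X\leqslant5$. It is bijective in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim X\leqslant4$ and $m\geqslant1$;
\item[(ii)] $\dim X\leqslant5$, $\dim X^\tau\leqslant4$ and $m\geqslant2$.
\end{enumerate}
\end{theorem}

The bounds in (i) and (ii) cannot be raised (Remark \ref{rk:sharp}). Odd ranks, which require $X^\tau=\emptyset$, are treated in Proposition \ref{prop:odd}. In terms of the older invariants the theorem reads as follows.

\begin{corollary}[Fibers and image of the FKMM-invariant]\label{cor:seq}
If $\dim X\leqslant4$, the Whitney sum makes $\VQ^{2m}(X,\tau)$ an abelian group, independent of $m$, and the sequence
\[
0\to\frac{H^4(\ov X,\Z)}{t^3H^1_{\Z_2}(X|X^\tau,\Z(1))}\to\VQ^{2m}(X,\tau)\xrightarrow{\ \kappa\ }H^2_{\Z_2}(X|X^\tau,\Z(1))\to0
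\]
is exact. The pair $(\kappa,c_2)$ is injective if and only if the kernel of $H^4(\ov X,\Z)\to H^4(X,\Z)$ equals $t^3H^1_{\Z_2}(X|X^\tau,\Z(1))$. If $\dim X=5$, the image of $\kappa$ is the kernel of the map $t^3$ into $H^5(\ov X,\Z)$.
\end{corollary}

For manifolds the answer is explicit. Item (i) below proves the four-dimensional statement of \cite{DG1} without the FKMM hypotheses, and also gives the image.

\begin{theorem}[Classification over four-manifolds]\label{thm:manifold}
Let $X$ be a closed connected smooth $4$-manifold with a smooth involution $\tau\neq{\rm Id}_X$, and let $m\geqslant1$.
\begin{enumerate}
\item[(i)] If $X$ is oriented and $\tau$ preserves the orientation, then $(\kappa,c_2)$ is a bijection from $\VQ^{2m}(X,\tau)$ onto the set of pairs $(k,c)$ with
\[
\langle c,[X]\rangle\equiv\langle t^2k,[\ov X]\rangle\pmod 2 .
\]
\item[(ii)] If $X^\tau$ has a component of dimension three, then $\kappa$ is bijective.
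\item[(iii)] In all other cases $H^4(\ov X,\Z)\simeq\Z_2$ and $c_2$ is determined by $\kappa$. The map $\kappa$ is bijective if $t^3:H^1_{\Z_2}(X|X^\tau,\Z(1))\to H^4(\ov X,\Z)$ is non-zero. Otherwise it is surjective and two-to-one.
\end{enumerate}
\end{theorem}

In dimension five a secondary invariant appears. In the next statement, classes are reduced mod $2$ where necessary.

\begin{theorem}[Classification in dimension five]\label{thm:five}
Let $\dim X\leqslant5$ and $\gamma\in H^4(\wh X,\Z)$. The set $\cc^{-1}(\gamma)\subset\VQ^{2m}(X,\tau)$ is a torsor over the following group.
\begin{enumerate}
\item[(i)] If $m\geqslant2$, the group is
$H^5(X^\tau,\Z_2)\big/\{\Sq^2(\alpha|_{X^\tau})\mid\alpha\in H^3(\wh X,\Z)\}$.
\item[(ii)] If $m=1$, it is the cokernel of the homomorphism $\Delta_\gamma:H^3(\wh X,\Z)\to H^5(\ov X,\Z_2)$ defined in \eqref{eq:Delta}. This homomorphism satisfies
\begin{equation}\label{eq:twistedSq}
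\Delta_\gamma(p^*a)=\Sq^2a+p_*(\gamma)\,a,\qquad a\in H^3(\ov X,\Z).
\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{eq:gysin}, formula \eqref{eq:twistedSq} determines $\Delta_\gamma$ whenever $t^3$ is injective on $H^1_{\Z_2}(X|X^\tau,\Z(1))$. In the remaining cases $\Delta_\gamma$ is defined by a Postnikov invariant, and we do not have a closed formula for it.

We turn to free and periodic systems. The TR-sphere $\tilde\Sp^d$ is $\R^d\cup\{\infty\}$ with the involution $y\mapsto-y$, and the TR-torus $\tilde\T^d$ is $U(1)^d$ with complex conjugation. Label the fixed points of the torus by $x\in\{0,1\}^d$, where $z_i=(-1)^{x_i}$. The FKMM-invariant is then a sign function $(-1)^f$, with $f:\{0,1\}^d\to\{0,1\}$ defined up to the addition mod $2$ of an affine function \cite[Section 3 and Appendix A]{DG1}. The \emph{degree} of $f$ is its degree as a multilinear polynomial over $\Z_2$. For $I\subset\{1,\dots,d\}$ let $\T^I$ be the subtorus on which $z_i=1$ for all $i\notin I$, and set
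\[
w_I(f):=\#\{x\in\T^I\mid\tau(x)=x,\ f(x)=1\}.
\]
For $|I|=4$ put $C_I:=\langle c_2,[\T^I]\rangle$. If $d\leqslant7$, the ranks $2m\geqslant4$ are stable, and known results show that the $\Q$-bundles correspond bijectively to the pairs $([f],c_2)$ with
\begin{equation}\label{eq:stable}
w_I(f)\equiv C_I\ \ ({\rm mod}\ 2)\quad\text{for }|I|=4,\qquad w_I(f)\equiv0\ \ ({\rm mod}\ 2)\quad\text{for }|I|\geqslant5
\end{equation}
(Remark \ref{rk:stable}). Rank two, that is, a single Kramers pair of bands, behaves differently.

\begin{theorem}[Rank two over TR-tori and TR-spheres]\label{thm:tori}
Let $d\leqslant7$.
\begin{enumerate}
\item[(i)] A pair $([f],c_2)$ is realized by a $\Q$-bundle of rank two over $\tilde\T^d$ if and only if it satisfies \eqref{eq:stable} and
\begin{equation}\label{eq:div}
w_I(f)\equiv0\pmod{2^{|I|-4}}\qquad\text{for all }|I|\geqslant5 .
\end{equation}
\item[(ii)] For $d\leqslant6$ such a bundle is unique up to isomorphism. For $d=7$ there are exactly two of them if $\deg f\leqslant2$, and exactly one otherwise.
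\item[(iii)] Every $\Q$-bundle of rank two over $\tilde\Sp^5$ or $\tilde\Sp^6$ is trivial. Over $\tilde\Sp^7$ there is exactly one non-trivial $\Q$-bundle of rank two.
\end{enumerate}
\end{theorem}

For example, consider the sum of two strong three-dimensional insulators pulled back from the factors of $\tilde\T^6=\tilde\T^3\times\tilde\T^3$. Its sign function is given by $f=x_1x_2x_3+x_4x_5x_6$, which equals $1$ at $14$ points. Hence this phase has no representative of rank two. Table \ref{tab} summarizes the situation.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|c|}
\hline
 & $d=5$ & $d=6$ & $d=7$\\ \hline\hline
$\VQ^{2m}(\tilde\Sp^d)$, $m\geqslant2$ & $0$ & $0$ & $0$\\ \hline
$\VQ^{2}(\tilde\Sp^d)$ & $0$ & $0$ & two elements\\ \hline\hline
$\VQ^{2m}(\tilde\T^d)$, $m\geqslant2$ & $\Z^5\oplus\Z_2^{20}$ & $\Z^{15}\oplus\Z_2^{35}$ & $\Z^{35}\oplus\Z_2^{56}$\\ \hline
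$\VQ^{2}(\tilde\T^d)\to\VQ^{4}(\tilde\T^d)$ & bijective & injective, not onto & neither\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The rows with $m\geqslant2$ are the known stable groups. The other two rows follow from Theorem \ref{thm:tori}.}\label{tab}
\end{table}

We end with a comparison with earlier work. Characteristic classes of $\Q$-bundles in the equivariant cohomology of $X\times\Sp^2$, with $\Sp^2$ the antipodal conic, are due to dos Santos and Lima-Filho \cite{DL}; see also \cite{LLM}. The class $\cc$ builds on that idea. What we add is the collapse over $X^\tau$, the relation with $\kappa$, and completeness. A link between such classes and $\kappa$ was asked for in \cite[Section 1]{DG1}. The use of equivariant Whitehead theorems follows \cite{DG4}, and our way of counting unstable bundles goes back to James and Thomas \cite{JT}. The parity rule of Theorem \ref{thm:manifold} (i) was known for $\tilde\T^4$ \cite{FKMM} and $\tilde\Sp^4$ \cite{DG1}; related rules for other involutions of the torus are in \cite{Sh}. Trivial summands of $\Q$-bundles were studied over tori by Li \cite{Li} and in general by Bakuradze and Meyer \cite{BM}. The latter note that the claim in \cite{DG1} that rank two is stable for $d=5$ lacks a proof of injectivity. We show that this claim holds for $\tilde\Sp^5$ and $\tilde\T^5$ but fails in general (Remark \ref{rk:sharp}).

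\section{``Quaternionic'' vector bundles and the twistor space}

\subsection{Basic facts}\label{sec:basic}
A $\Q$-bundle over $(X,\tau)$ is a complex vector bundle $\E$ of constant rank with a fiberwise anti-linear map $\Theta$ that covers $\tau$ and satisfies $\Theta^2=-1$. If instead $\Theta^2=1$, the bundle is called \emph{``Real''}. All bundles carry invariant metrics and all isomorphisms are isometric. We work with compactly generated spaces.

By \cite[Section 2]{DG1} (see also \cite{DG4}) one has $\VQ^{2m}(X,\tau)\simeq[X,B_{2m}]_{\Z_2}$. The involutive space $B_{2m}$ is a model of $BU(2m)$, and its fixed point set is a model of $BSp(m)$. We write $\tau$ for all involutions. Since $\tau^*\E\simeq\ov\E$, the involution acts on $H^{2j}(B_{2m},\Z)$ by $(-1)^j$. We use the following classical homotopy groups.
\begin{itemize}
\item For $n\geqslant2$, the groups $\pi_1,\dots,\pi_4$ of $BU(n)$ are $0,\Z,0,\Z$. The classes $c_1$ and $c_2$ take the value $\pm1$ on the generators. The group $\pi_5(BU(n))$ is $\Z_2$ for $n=2$ and $0$ for $n\geqslant3$.
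\item The space $BSp(m)$ is $3$-connected, $c_2$ identifies its $\pi_4$ with $\Z$, and its $\pi_5$ is $\Z_2$. The map $\pi_5(BSp(1))\to\pi_5(BU(2))$ is an isomorphism.
\end{itemize}

The symbol $H^\bullet_{\Z_2}(X|Y,\Z(j))$ denotes relative Borel cohomology, with $\Z_2$ acting on the coefficients by $(-1)^j$. The action is free outside $X^\tau$, so $H^\bullet_{\Z_2}(X|X^\tau,R)=H^\bullet(\ov X|X^\tau,R)$ for untwisted coefficients $R$. We map such classes to $H^\bullet(\ov X,R)$ without comment. This is how the products in \eqref{eq:gysin}, \eqref{eq:whitney} and \eqref{eq:twistedSq} are to be read.

If $\E$ has even rank, $\det\E$ is a ``Real'' line bundle. Over $X^\tau$ it has the canonical section $v_1\wedge\Theta v_1\wedge\dots\wedge v_m\wedge\Theta v_m$, where $v_1,\dots,v_m$ is any orthonormal quaternionic basis. The class of this pair is $\kappa(\E)$ \cite{DG2}. It is natural and additive, and its image in $H^2(X,\Z)$ is $c_1(\E)$.

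\begin{lemma}\label{lem:H2}
If $Z$ and $Z^\tau$ are non-empty and simply connected, then $H^2_{\Z_2}(Z|Z^\tau,R)\to H^2(Z,R)$ is injective for $R=\Z(1)$ and for $R=\Z_2$.
\end{lemma}
\begin{proof}
We have $H^j(Z|Z^\tau,R)=0$ for $j\leqslant1$. The spectral sequence of the Borel fibration therefore embeds $H^2_{\Z_2}(Z|Z^\tau,R)$ in $H^2(Z|Z^\tau,R)$. This group embeds in $H^2(Z,R)$ because $H^1(Z^\tau,R)=0$.
\end{proof}

\subsection{The Gysin sequence}
The construction $X\mapsto\wh X$ is functorial. It commutes with products by $[0,1]$ and by $\Sp^1$, both taken with the trivial action. Give $\Sp^2$ the cells $\pm e_0,\pm e_1,\pm e_2$. Then the cells of $\wh X$ are those of $X^\tau$ and the products $\sigma\times e_j$, where $\sigma$ is a cell of $X$ outside $X^\tau$. The cell $\sigma\times(-e_j)$ is identified with $\tau(\sigma)\times e_j$.

\begin{proposition}\label{prop:gysin}
The sequence \eqref{eq:gysin} is exact and natural. On cochains, $p_*$ is evaluation on the chains $\sigma\times\Sp^2$.
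\end{proposition}
\begin{proof}
Let $D$ be the quotient of $X\times\mathbb D^3$ by the relations that define $\wh X$. It retracts by deformation onto $\ov X$, and the inclusion $\wh X\subset D$ corresponds to $p$. Excision and the Thom isomorphism give
\begin{align*}
H^n(D|\wh X,\Z)&\simeq H^n_{\Z_2}\big(X\times\mathbb D^3\,\big|\,(X\times\Sp^2)\cup(X^\tau\times\mathbb D^3),\Z\big)\\
&\simeq H^{n-3}_{\Z_2}(X|X^\tau,\Z(1)).
\end{align*}
Here $\Z_2$ acts on $\R^3$ by $-1$, so the orientation system is $\Z(1)$ and the Euler class is $t^3$. Thus \eqref{eq:gysin} is the sequence of the pair $(D,\wh X)$. The relative cells are the $\sigma\times\mathbb D^3$, which gives the description of $p_*$.
\end{proof}

We fix signs so that $p_*(c\times h)=c$ when $X=Z\times\Z_2$, in which case $\wh X=Z\times\Sp^2$.

\section{The invariant $\cc$}

\subsection{The universal class}
Put $M(X):=(X\times\Sp^2)/\Z_2$. The space $\wh X$ is obtained from $M(X)$ by projecting the subspace $X^\tau\times\RP^2$ onto $X^\tau$.

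\begin{lemma}\label{lem:univ}
Let $B$ be $B_{2m}$ or $B_{2m}\times B_{2m'}$. Then:
\begin{enumerate}
\item[(i)] $H^4(\wh B,\Z)\to H^4(M(B),\Z)$ is an isomorphism;
\item[(ii)] $q^*:H^4(\wh B,\Z)\to H^4(B\times\Sp^2,\Z)$ is injective;
\item[(iii)] the stabilization map $B_2\to B_{2m}$ induces an isomorphism $H^4(\wh B_{2m},\Z)\simeq H^4(\wh B_2,\Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The pairs $(\wh B,B^\tau)$ and $(M(B),B^\tau\times\RP^2)$ have the same cohomology. The cohomology of $B^\tau$ is free and lies in degrees divisible by $4$. Hence $B^\tau\times\RP^2\to B^\tau$ induces isomorphisms on $H^3$ and $H^4$, and the five lemma applies.

(ii) Consider the Serre spectral sequence of the bundle $M(B)\to\RP^2$, with fiber $B$. It has only even rows and only the columns $0,1,2$, so it collapses. The monodromy is $+1$ on $H^4(B,\Z)$ and $-1$ on $H^2(B,\Z)$. The second cohomology of $\RP^2$ with twisted integer coefficients is $\Z$. We obtain a natural exact sequence
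\begin{equation}\label{eq:serre}
0\to H^2(B,\Z)\to H^4(M(B),\Z)\to H^4(B,\Z)\to0 .
\end{equation}
In particular $H^4(M(B),\Z)$ is torsion free. By the transfer, the kernel of the pullback to the double cover $B\times\Sp^2$ is annihilated by $2$. So this kernel is zero.

(iii) The stabilization map induces isomorphisms on the outer terms of \eqref{eq:serre}.
\end{proof}

\begin{proposition}\label{prop:univ}
There is a unique $\cc_{2m}\in H^4(\wh B_{2m},\Z)$ with $q^*\cc_{2m}=c_2\times1+c_1\times h$.
\end{proposition}
\begin{proof}
Uniqueness is Lemma \ref{lem:univ} (ii). Identify $\Sp^2$ with $\C P^1$. The map $(a,b)\mapsto(-\bar b,\bar a)$ of $\C^2$ covers the antipodal map, and it makes the tautological line bundle a $\Q$-bundle. Let $\mathscr H$ be the dual of this line bundle, so that $c_1(\mathscr H)=h$.

Let $\E$ be the universal bundle over $B_2$. Then $\E\boxtimes\mathscr H$ is a ``Real'' bundle over the free involutive space $B_2\times\Sp^2$. Its quotient by the involution is a real bundle of rank four over $M(B_2)$. This bundle is oriented, because anti-linear automorphisms of $\C^2$ preserve the orientation. Its Euler class pulls back to
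\[
c_2(\E\boxtimes\mathscr H)=c_2\times1+c_1\times h .
\]
By Lemma \ref{lem:univ} (i), this Euler class defines $\cc_2$. Let $\cc_{2m}$ correspond to $\cc_2$ under Lemma \ref{lem:univ} (iii). It has the required pullback, since $H^4(B_{2m}\times\Sp^2,\Z)\to H^4(B_2\times\Sp^2,\Z)$ is an isomorphism that preserves Chern classes.
\end{proof}

\subsection{Definition and properties}
\begin{definition}
If $\E$ is classified by the equivariant map $\varphi:X\to B_{2m}$, we set $\cc(\E):=\wh\varphi^{\,*}\cc_{2m}$.
\end{definition}

This class is natural and depends only on the isomorphism class of $\E$. It vanishes on product bundles, which are pulled back from a point.

\begin{proposition}\label{prop:props}
The identities \eqref{eq:props} and \eqref{eq:whitney} hold.
\end{proposition}
\begin{proof}
It suffices to treat the universal bundles. The formula for $q^*\cc$ is the definition. Naturality of $p_*$ under the action map $B_{2m}\times\Z_2\to B_{2m}$ shows that the image of $p_*\cc_{2m}$ in $H^2(B_{2m},\Z)$ is $c_1$. The class $\kappa$ has the same image, so $p_*\cc_{2m}=\kappa$ by Lemma \ref{lem:H2}.

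Over $B_{2m}\times B_{2m'}$, the map $q^*$ sends both sides of \eqref{eq:whitney} to
\[
(c_2+c_2'+c_1c_1')\times1+(c_1+c_1')\times h .
\]
They are therefore equal, by Lemma \ref{lem:univ} (ii).
\end{proof}

\begin{remark}
If $X^\tau$ is finite, the proof of Lemma \ref{lem:univ} (i) gives $H^4(\wh X,\Z)\simeq H^4(M(X),\Z)$. In rank two, $\cc(\E)$ is then the second ``Real'' Chern class \cite{Ka} of $\E\boxtimes\mathscr H$, a class of the type considered in \cite{DL}. By \eqref{eq:props}, this class determines the FKMM-invariant.\rend
\end{remark}

\section{Classification in dimension $d\leqslant4$}

\subsection{Completeness of the invariant}
A map is an \emph{$a$-equivalence} if it is bijective on $\pi_i$ for $i<a$ and surjective on $\pi_a$. We need the equivariant Whitehead theorem \cite[Section I.3]{Ma} in a form adapted to pairs.

\begin{lemma}\label{lem:wh}
Let $\Phi:(A,A')\to(Z,Z')$ be an equivariant map of pairs, with trivial involutions on $A'$ and $Z'$. Assume that $A\to Z$ is an $a$-equivalence and $A'\to Z'$ is a $b$-equivalence. Then
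\[
\Phi_*:[(X,X^\tau),(A,A')]_{\Z_2}\longrightarrow[(X,X^\tau),(Z,Z')]_{\Z_2}
\]
is surjective if the free cells of $X$ have dimension $\leqslant a$ and $\dim X^\tau\leqslant b$. It is bijective if both inequalities are strict, or if $a=b=\infty$.
\end{lemma}
\begin{proof}
Take a map $(X,X^\tau)\to(Z,Z')$. Its restriction to $X^\tau$ lifts to $A'$ up to a homotopy in $Z'$, by the ordinary homotopy extension and lifting property. An equivariant map on a free cell $\Z_2\times\mathbb D^j$ is an ordinary map on $\mathbb D^j$. So the same property for $A\to Z$ extends the lift and the homotopy over the free cells, by induction on $j$. For injectivity, apply this argument to $X\times[0,1]$ relative to $X\times\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The identities were proved in Proposition \ref{prop:props}. Let $K=K(\Z,4)$ and $\mathcal K={\rm Map}(\Sp^2,K)$, with the involution induced by the antipodal map. Identify $K$ with the subspace of constant maps. A map $\wh X\to K$ is the same as an equivariant map $(X,X^\tau)\to(\mathcal K,K)$, and likewise for homotopies. Hence
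\begin{equation}\label{eq:rep}
H^4(\wh X,\Z)=[(X,X^\tau),(\mathcal K,K)]_{\Z_2}.
\end{equation}
In particular $\cc_{2m}$ is represented by a map $\Phi:(B_{2m},B_{2m}^\tau)\to(\mathcal K,K)$. Every equivariant map $X\to B_{2m}$ sends $X^\tau$ into $B_{2m}^\tau$, so the map $\cc$ of the theorem is $\Phi_*$.

The group $\pi_i(\mathcal K)=H^{4-i}(\Sp^2,\Z)$ is $\Z$ for $i=2,4$ and zero otherwise. By \eqref{eq:props}, the map $\Phi$ induces $c_1$ on $\pi_2$ and $c_2$ on $\pi_4$. By Section \ref{sec:basic}, the map $B_{2m}\to\mathcal K$ is therefore a $5$-equivalence for $m=1$ and a $6$-equivalence for $m\geqslant2$. The map $B_{2m}^\tau\to K$ represents $c_2$, so it is a $5$-equivalence. Lemma \ref{lem:wh} now gives all the assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:seq}]
Since $p_*p^*=0$, the rule
\[
\gamma*\gamma':=\gamma+\gamma'+p^*(p_*\gamma\cdot p_*\gamma')
\]
is an abelian group law on $H^4(\wh X,\Z)$. The inverse of $\gamma$ is $-\gamma+p^*((p_*\gamma)^2)$. The maps $p^*$ and $p_*$ are homomorphisms for this law. By \eqref{eq:whitney}, the bijection $\cc$ turns Whitney sums into $*$. The exact sequence now follows from \eqref{eq:gysin} and $H^5(\ov X,\Z)=0$.

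Two bundles have the same $\kappa$ exactly when their classes $\cc$ differ by some $p^*b$. Their second Chern classes then differ by the pullback of $b$ to $X$, by \eqref{eq:props}. This gives the criterion for injectivity. The last claim follows from \eqref{eq:gysin} and the surjectivity of $\cc$.
\end{proof}

\begin{proposition}[Odd rank]\label{prop:odd}
Let $\dim X\leqslant5$ and $m\geqslant2$. If $X$ carries no $\Q$-line bundle, then $\VQ^{2m-1}(X,\tau)=\emptyset$. If $\mathscr L$ is a $\Q$-line bundle over $X$, then $\E\mapsto\cc(\E\oplus\mathscr L)$ is a bijection $\VQ^{2m-1}(X,\tau)\to H^4(\wh X,\Z)$.
\end{proposition}
\begin{proof}
The determinant of a $\Q$-bundle of odd rank is a $\Q$-line bundle, which proves the first claim. If $\mathscr L$ exists, then $X^\tau=\emptyset$. The isometric embeddings of $\mathscr L$ into a $\Q$-bundle of rank $2m$ are the sections of a bundle over $\ov X$ with fiber $\Sp^{4m-1}$. Since $4m-1\geqslant7$, such sections exist and are all homotopic. Taking orthogonal complements therefore inverts the map $\E\mapsto\E\oplus\mathscr L$. Now apply Theorem \ref{thm:main} (ii).
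\end{proof}

The $\Q$-line bundles themselves are classified in all dimensions in \cite{DG2}.

\subsection{Four-dimensional manifolds}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Choose an invariant triangulation of $X$ \cite{Il}, subdivided so that $\ov X$ is a simplicial complex containing $X^\tau$. Then $\ov X$ is a strongly connected $4$-dimensional pseudomanifold. Its boundary consists of the $3$-simplices of $X^\tau$. In case (ii) we get $H^4(\ov X,\Z)=0$, and Corollary \ref{cor:seq} applies.

In the other cases $\dim X^\tau\leqslant2$ and $\ov X$ has no boundary. It is orientable exactly in case (i). Thus $H^4(\ov X,\Z)$ is $\Z$ in case (i) and $\Z_2$ in case (iii). It is generated by the cochain dual to a single $4$-simplex. The pullback of this generator to $H^4(X,\Z)$ is twice a generator in case (i), and zero in case (iii). Item (iii) now follows from Corollary \ref{cor:seq} and its proof.

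In case (i) the map $t^3$ into $H^4(\ov X,\Z)\simeq\Z$ vanishes, because $2t=0$. Hence $(\kappa,c_2)$ is injective, and for each value of $\kappa$ the second Chern number runs through one residue class mod $2$. It remains to find this residue.

Represent $\cc(\E)$ mod $2$ by a cellular cocycle on $\wh X$. For $j=2,3,4$ let $a_j(\sigma)$ be its value on $\sigma\times e_{4-j}$. This defines cochains $a_j\in C^j(X|X^\tau,\Z_2)$, and the cocycle condition gives
\[
\delta a_2=(1+\tau^*)a_3,\qquad\delta a_3=(1+\tau^*)a_4 .
\]
By \eqref{eq:props} and Proposition \ref{prop:gysin}, the cochain $a_4$ represents $c_2(\E)$, and the invariant cochain $(1+\tau^*)a_2$ represents $\kappa(\E)$. Multiplication by $t$ on $H^\bullet(\ov X|X^\tau,\Z_2)$ is the connecting map of the transfer sequence, that is, $[(1+\tau^*)a]\mapsto[\delta a]$. Hence $t^2\kappa(\E)$ is represented by $(1+\tau^*)a_4$. The value of this cochain on $[\ov X]$ equals the value of $a_4$ on $[X]$.
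\end{proof}

\begin{remark}[Incompleteness of $\kappa$ and $c_2$]
Let $\tau$ reverse three of the five coordinates of $\Sp^4\subset\R^5$. Then $X^\tau$ is a circle and $H^j(X|X^\tau,\Z)=0$ for $j\leqslant1$, so $H^1_{\Z_2}(X|X^\tau,\Z(1))=0$. By Theorem \ref{thm:manifold} (iii), in every even rank there is a non-trivial $\Q$-bundle with trivial $\kappa$ and $c_2$. It is detected by $\cc$.\rend
\end{remark}

\section{Classification in dimension $d=5$}

We use Bredon cohomology $\mathcal H^\bullet$ and equivariant Postnikov towers \cite[Sections I.4 and II.1]{Ma}. The tower of $B_{2m}$ consists of principal fibrations, since $B_{2m}$ and $B_{2m}^\tau$ are simply connected. On the underlying space and on the fixed point set it restricts to the ordinary Postnikov towers.

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $P$ be the fourth stage of the tower, obtained from $B_{2m}$ by attaching $\Z_2$-cells of dimension $\geqslant6$. Then $\wh P$ is obtained from $\wh B_{2m}$ by attaching cells of dimension $\geqslant6$, so $\cc_{2m}$ extends uniquely to $\wh P$. The resulting map $(P,P^\tau)\to(\mathcal K,K)$ is a weak equivalence on both spaces. By Lemma \ref{lem:wh} and \eqref{eq:rep},
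\[
[Y,P]_{\Z_2}\simeq H^4(\wh Y,\Z)
\]
for every $\Z_2$-CW-complex $Y$.

The fifth stage $P'\to P$ is induced by a class in $\mathcal H^6(P,\underline\pi_5)$, where $\underline\pi_5$ is the coefficient system of fifth homotopy groups of $B_{2m}$. We regard this class as a natural operation
\[
\Psi:H^4(\wh Y,\Z)\longrightarrow\mathcal H^6(Y,\underline\pi_5).
\]
Since $\dim X\leqslant5$, we have $[X,B_{2m}]_{\Z_2}=[X,P']_{\Z_2}$. Consider the homotopy sequence of the fibration of equivariant mapping spaces induced by $P'\to P$. It shows that $\cc^{-1}(\gamma)$ is a torsor over the quotient of $\mathcal H^5(X,\underline\pi_5)$ by the image of $\pi_1({\rm Map}_{\Z_2}(X,P),\gamma)$.

Let $s$ generate $H^1(\Sp^1,\Z)$. The loops based at $\gamma$ correspond to the classes $\gamma\times1+\alpha\times s$ on $\wh X\times\Sp^1$, with $\alpha\in H^3(\wh X,\Z)$, and composition of loops adds the classes $\alpha$. The image of such a loop is the element $\Delta_\gamma(\alpha)$ defined by
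\begin{equation}\label{eq:Delta}
\Psi(\gamma\times1+\alpha\times s)=\Psi(\gamma)\times1+\Delta_\gamma(\alpha)\times s .
\end{equation}

(i) For $m\geqslant2$ the system $\underline\pi_5$ is $\Z_2$ on the fixed orbit and $0$ on the free orbit. Thus $\mathcal H^\bullet(Y,\underline\pi_5)=H^\bullet(Y^\tau,\Z_2)$, and $\Psi$ is the first $k$-invariant of $BSp(m)$. This invariant is non-zero, because $H^5(BSp(m),\Z_2)=0$. The only non-zero element of $H^6(K,\Z_2)$ is $\Sq^2\iota$, where $\iota$ is the fundamental class. Hence $\Psi(\gamma)=\Sq^2(\gamma|_{Y^\tau})$ and $\Delta_\gamma(\alpha)=\Sq^2(\alpha|_{X^\tau})$.

(ii) For $m=1$ the system $\underline\pi_5$ is constant with value $\Z_2$, so $\mathcal H^\bullet(Y,\underline\pi_5)=H^\bullet(\ov Y,\Z_2)$. The underlying space of $P$ is $K(\Z,2)\times K(\Z,4)$, with fundamental classes $c_1$ and $c_2$. On it, $\Psi$ restricts to the $k$-invariant of $BU(2)$. As in (i), this invariant is non-zero. It lies in the kernel of $H^6(P,\Z_2)\to H^6(BU(2),\Z_2)$, so by the Wu formula it equals $\Sq^2c_2+c_1c_2$. We claim that
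\begin{equation}\label{eq:Psi}
\Psi(\gamma+p^*b)=\Psi(\gamma)+\Sq^2b+p_*(\gamma)\,b,\qquad b\in H^4(\ov Y,\Z).
\end{equation}
It suffices to check the universal case, in which $Y=P\times K$ with trivial action on $K$, and $b=\iota$. Then $\ov Y=\ov P\times K$, and the K\"unneth formula gives
\[
\Psi(\gamma+p^*\iota)=\Psi(\gamma)+\epsilon\,\Sq^2\iota+w\,\iota,\qquad\epsilon\in\Z_2,\quad w\in H^2(\ov P,\Z_2).
\]
Pulling back to $P\times K$ shows that $\epsilon=1$ and that $w$ maps to $c_1$. Since $P^\tau$ is $3$-connected, $H^2(\ov P,\Z_2)=H^2_{\Z_2}(P|P^\tau,\Z_2)$. Lemma \ref{lem:H2} then gives $w=p_*\gamma$, which proves \eqref{eq:Psi}. Taking $Y=X\times\Sp^1$ and $b=a\times s$ yields \eqref{eq:twistedSq}.
\end{proof}

\begin{remark}[Optimality]\label{rk:sharp}
Consider the following spaces, for which $H^4(\wh X,\Z)=0$ by \eqref{eq:gysin}.
\begin{enumerate}
\item[(a)] For $X=\Sp^5$ with the trivial involution, $\VQ^{2m}(X,\tau)=\pi_5(BSp(m))=\Z_2$ for all $m$.
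\item[(b)] For $X=\Sp^d\vee\Sp^d$ with the involution that exchanges the two spheres, $\VQ^{2m}(X,\tau)=\pi_d(BU(2m))$. For $d=5$ this is $\Z_2$ if $m=1$ and $0$ if $m\geqslant2$. For $d=6$ and $m\geqslant2$ it is $\Z$.
\end{enumerate}
So no bound in Theorem \ref{thm:main} (i) or (ii) can be relaxed. The five-dimensional examples are invisible to every characteristic class in Bredon cohomology, because $BSp(m)$ and $BU(2)$ have no cohomology in odd degrees. The space in (b) with $d=5$ is an FKMM-space on which $\VQ^2\to\VQ^4$ is not injective. This is the counterexample announced in the Introduction.\rend
\end{remark}

\section{Classification for TR-spheres and TR-tori}

In this section $X$ is $\tilde\T^d$ or $\tilde\Sp^d$, with $2\leqslant d\leqslant7$. (For $d=1$ all $\Q$-bundles are trivial \cite{DG1}.) These are FKMM-spaces, so every ``Real'' line bundle over $X$ is trivial. Let $s$ be a ``Real'' unit section of $\det\E$. On $X^\tau$ it equals $(-1)^f$ times the canonical section, and $(-1)^f$ represents $\kappa(\E)$. Every representative arises from some choice of $s$ \cite[Section 3]{DG1}.

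We identify $\tilde\T^1$ with $\tilde\Sp^1$ so that $z=1$ corresponds to the base point $\infty$. For $I\subset\{1,\dots,d\}$ let $\pi_I:\tilde\T^d\to\T^I\to\tilde\Sp^{|I|}$ be the projection followed by the smash product map. A fixed point $x$ is sent to $0$ if the monomial $x_I:=\prod_{i\in I}x_i$ equals $1$, and to $\infty$ otherwise. Each circle retracts equivariantly onto its base point. Hence every equivariant cohomology theory of $\tilde\T^d$ is the direct sum of its value on a point and of the pullbacks, under the $\pi_I$ with $I\neq\emptyset$, of its reduced values on the spheres.

\begin{remark}[The stable range]\label{rk:stable}
By \cite[Theorem 1.2]{BM}, one has $\VQ^{2m}(X,\tau)=\widetilde{KQ}(X)$ for $m\geqslant2$ and $d\leqslant7$. The groups $\widetilde{KQ}(\tilde\Sp^k)$, for $k=1,\dots,7$, are $0,\Z_2,\Z_2,\Z,0,0,0$. Each generator has opposite signs at the two fixed points, and for $k=4$ it has second Chern number $\pm1$ \cite{DG1}. The pullback of a generator under $\pi_I$ therefore has $f=x_I$. The invariants $f$ and $c_2$ are additive, since $c_1=0$. Moreover $w_I(f)$ is congruent mod $2$ to the coefficient of $x_I$ in $f$. This gives the description \eqref{eq:stable}.\rend
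\end{remark}

\subsection{Reduction to equivariant line bundles}
An \emph{equivariant $\HH$-bundle} is a bundle of left $\HH$-modules with an $\HH$-linear involution $T$ that covers $\tau$. Let $\HH_\pm$ denote $\HH$ with $T=\pm1$. For an equivariant $\HH$-bundle $\NN$ and $x\in X^\tau$, let $n_\NN(x)$ be the multiplicity of $\HH_-$ in the fiber $\NN_x$.

\begin{lemma}\label{lem:dict}
Fix $f:X^\tau\to\{0,1\}$. The isomorphism classes of rank two $\Q$-bundles with FKMM-invariant $[(-1)^f]$ correspond bijectively to those of equivariant $\HH$-line bundles $\NN$ with $n_\NN=f$. The correspondence preserves the underlying complex bundle.
\end{lemma}
\begin{proof}
Let $\E$ have rank two, and let $s$ be a ``Real'' unit section of $\det\E$. On each fiber there is a unique anti-unitary map $J$ with $J^2=-1$ and $v\wedge Jv=s$ for all unit vectors $v$. By uniqueness, $J$ commutes with $\Theta$. Thus $J$ makes $\E$ an $\HH$-line bundle, and $T:=\Theta J^{-1}$ is an $\HH$-linear involution. Conversely, $(J,T)$ determines $\Theta=TJ$ and $s$. At a fixed point $T=\pm1$, and correspondingly $s=\pm\,v\wedge\Theta v$. So the pairs $(\E,s)$ with sign function $(-1)^f$ are the same as the line bundles with $n_\NN=f$.

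It remains to show that the isomorphism class of $(\E,s)$ depends only on $\E$ and $f$. Another section with the same signs has the form $us$, where $u:X\to U(1)$ satisfies $u\circ\tau=\bar u$ and $u|_{X^\tau}=1$. On the torus, write $u=z_1^{l_1}\cdots z_d^{l_d}\,{\rm e}^{{\rm i}\theta}$, with $\theta$ real and zero at the base point. Equivariance gives $\theta\circ\tau=-\theta$, and then $u|_{X^\tau}=1$ forces every $l_i$ to be even. On the sphere the same holds without the monomial. In both cases $u=g^2$ for some $g:X\to U(1)$ with $g\circ\tau=\bar g$. Multiplication by $g$ is an automorphism of $\E$ that takes $s$ to $us$.
\end{proof}

\subsection{Equivariant symplectic $K$-theory}
Let $\KSp^{-j}_{\Z_2}$ be the $K$-theory of equivariant $\HH$-bundles \cite{Se}. For a free action it is the ordinary group $\KSp^{-j}=KO^{-4-j}$ of the quotient. For a point it is $\Z\,\HH_+\oplus\Z\,\HH_-$ if $j=0$, and it vanishes if $j=1,2$. We use the following part of Fujii's computation \cite[Theorem 1]{Fu}:
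\begin{itemize}
\item $\widetilde{\KSp}(\RP^n)$ is zero for $n\leqslant3$ and cyclic of order $2^{n-3}$ for $n=4,5,6$;
\item $\KSp^{-1}(\RP^n)=0$ for $n\leqslant6$, $n\neq3$, and $\KSp^{-1}(\RP^3)\simeq\Z$;
\item $\KSp^{-2}(\RP^6)=0$.
\end{itemize}
Set $\nu_k:=2^{\max(k-4,0)}$. The multiplicity function $n_\xi$ and the class $c_2(\xi)$ are defined and additive for $\xi\in\KSp_{\Z_2}(X)$.

\begin{lemma}\label{lem:Ksphere}
Let $1\leqslant k\leqslant7$. For $k\neq4$, the map $\xi\mapsto n_\xi(0)$ is an isomorphism from $\widetilde{\KSp}_{\Z_2}(\tilde\Sp^k)$ onto $\nu_k\Z$. For $k=4$, the map $\xi\mapsto(n_\xi(0),\langle c_2(\xi),[\Sp^4]\rangle)$ is an isomorphism onto $\{(a,C)\in\Z^2\mid a\equiv C\ ({\rm mod}\ 2)\}$.
\end{lemma}
\begin{proof}
The pair $(\mathbb D^k,\Sp^{k-1})$ gives the exact sequence
\[
0\to\KSp^{-1}(\RP^{k-1})\to\widetilde{\KSp}_{\Z_2}(\tilde\Sp^k)\to\Z\,\HH_+\oplus\Z\,\HH_-\to\KSp(\RP^{k-1}).
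\]
The middle arrow sends $\xi$ to $n_\xi(0)(\HH_--\HH_+)$. The last arrow sends $\HH_--\HH_+$ to $\ell\otimes\HH-\HH$, where $\ell$ is the tautological real line bundle. Over $\RP^4$ this element is non-zero, since its second Chern class is $c_1(\ell\otimes\C)^2\neq0$. For $k=5,6,7$ it is therefore not divisible by $2$, and so it generates the cyclic group $\widetilde{\KSp}(\RP^{k-1})$. Its order is thus $\nu_k$ for all $k\leqslant7$. This proves the lemma for $k\neq4$.

For $k=4$, the group $\KSp^{-1}(\RP^3)$ is generated by a map $\RP^3\to Sp(1)$ of degree one. The corresponding clutching function on $\Sp^3$ has degree $\pm2$, which gives $(a,C)=(0,\pm2)$. The identity $\Sp^3\to Sp(1)$ is an odd map, so it glues $\mathbb D^4\times\HH_-$ to $\mathbb D^4\times\HH_+$. This gives $(a,C)=(1,\pm1)$. The two classes generate the group, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:Ktorus}
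A class $\xi\in\KSp_{\Z_2}(\tilde\T^d)$ is determined by its rank, by $n_\xi$ and by $c_2(\xi)$. A class of rank one with $n_\xi=f:\{0,1\}^d\to\{0,1\}$ and with given $c_2$ exists if and only if \eqref{eq:stable} and \eqref{eq:div} hold.
\end{proposition}
\begin{proof}
Write $\xi=\xi_\emptyset+\sum_{I\neq\emptyset}\pi_I^*\xi_I$. Then $n_\xi=\sum_Ia_Ix_I$ as an integer valued function, where $a_I=n_{\xi_I}(0)$ and $a_\emptyset=n_{\xi_\emptyset}$. For $|I|=4$, the second Chern number of $\xi_I$ is $C_I$. Every integer valued function on $\{0,1\}^d$ has a unique expansion in the monomials $x_I$. Lemma \ref{lem:Ksphere} therefore shows that $\xi$ is determined as claimed, and that the only constraints are
\begin{equation}\label{eq:aI}
a_I\equiv0\pmod{\nu_{|I|}}\quad\text{for all }I,\qquad a_I\equiv C_I\pmod2\quad\text{for }|I|=4 .
\end{equation}
For $n_\xi=f$, summing over the fixed points of $\T^I$ gives
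\[
w_I(f)=\sum_{J\subset I}2^{|I|-|J|}a_J .
\]
If $\nu_{|J|}$ divides $a_J$, then $\nu_{|I|}$ divides $2^{|I|-|J|}a_J$. By induction on $|I|$, the conditions \eqref{eq:aI} are equivalent to \eqref{eq:stable} and \eqref{eq:div}.
\end{proof}

\subsection{From $K$-theory to line bundles}
If $d=7$, the quotient $\ov X$ is a closed non-orientable pseudomanifold. Hence $H^7_{\Z_2}(X|X^\tau,\Z)\simeq\Z_2$.

\begin{lemma}\label{lem:destab}
Let $\xi\in\KSp_{\Z_2}(X)$ have rank one, and let $n_\xi$ take values in $\{0,1\}$. Then $\xi=[\NN]$ for an equivariant $\HH$-line bundle $\NN$, which is unique up to isomorphism if $d\leqslant6$. If $d=7$, there is a homomorphism
\[
\partial_\NN:\KSp_{\Z_2}^{-1}(X)\longrightarrow H^7_{\Z_2}(X|X^\tau,\Z)\simeq\Z_2
\]
such that $\xi$ contains two line bundles if $\partial_\NN=0$, and one otherwise. On the class of a map $\phi:(\ov X,X^\tau)\to(Sp(1),1)$ it is given by
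\begin{equation}\label{eq:partial}
\partial_\NN(\phi)=e(\NN)\cdot\phi^*\omega .
\end{equation}
Here $e(\NN)\in H^4_{\Z_2}(X,\Z)$ is the equivariant Euler class and $\omega$ generates $H^3(Sp(1),\Z)$.
\end{lemma}
\begin{proof}
Every equivariant $\HH$-bundle over $X$ is a summand of a product bundle $W=X\times(\HH_+^a\oplus\HH_-^b)$ with $a\geqslant1$. So we can write $\xi=[V]-[W]$ for such a $W$, and then $V_x\simeq W_x\oplus\HH_\pm$ at each fixed point.

Consider the equivariant isometric embeddings $W\to V$. Over a fixed point they form the simply connected space $(Sp(a+1)/Sp(1))\times Sp(b)$ or $Sp(a)\times(Sp(b+1)/Sp(1))$. Over $\ov X\setminus X^\tau$ they are the sections of a bundle with connected structure group and fiber $Sp(a+b+1)/Sp(1)$. This fiber is $6$-connected, and its $\pi_7\simeq\Z$ is generated by $Sp(2)/Sp(1)=\Sp^7$. Obstruction theory now shows that embeddings exist, and that they are all homotopic if $d\leqslant6$. If $d=7$, the difference class makes their homotopy classes a torsor over $H^7_{\Z_2}(X|X^\tau,\Z)$, compatibly with enlarging $W$.

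The orthogonal complement $\NN$ of an embedding represents $\xi$. If $[\NN']=[\NN]$, then $\NN'\oplus W\simeq\NN\oplus W$ for a large enough $W$. So $\NN'$ is the complement of an embedding $W\to\NN\oplus W$. Homotopic embeddings have isomorphic complements, and this proves uniqueness for $d\leqslant6$.

Let $d=7$. Two embeddings have isomorphic complements if and only if they differ by an automorphism of $\NN\oplus W$. The action of the automorphisms on the two homotopy classes of embeddings defines homomorphisms $\pi_0{\rm Aut}(\NN\oplus W)\to\Z_2$, compatible with enlarging $W$. The direct limit of these groups is $\KSp^{-1}_{\Z_2}(X)$. We let $\partial_\NN$ be the limit homomorphism. The two complements are isomorphic exactly when $\partial_\NN\neq0$.

Finally, let $\phi$ act by right multiplication on one summand $\HH_+$ of $W$. The standard embedding and its transform agree on the other summands. Hence $\partial_\NN(\phi)$ is the difference class of the unit sections $(0,1)$ and $(0,\phi)$ of $\NN\oplus\HH_+$. This is the Euler class of $\NN\oplus\HH_+$ over $X\times[0,1]$, relative to these sections on $(X\times\{0,1\})\cup(X^\tau\times[0,1])$. The sections lie in $\HH_+$, whose relative Euler class is the suspension of $\pm\phi^*\omega$. The product formula for Euler classes gives \eqref{eq:partial}.
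\end{proof}

\begin{lemma}\label{lem:partial}
Let $d=7$. Over $\tilde\Sp^7$ one has $\partial_\NN=0$. Over $\tilde\T^7$ one has $\partial_\NN=0$ if and only if $f:=n_\NN$ has degree at most two.
\end{lemma}
\begin{proof}
The pair $(\mathbb D^k,\Sp^{k-1})$ gives $\widetilde{\KSp}{}^{-1}_{\Z_2}(\tilde\Sp^k)\simeq\KSp^{-2}(\RP^{k-1})$. This group vanishes for $k=7$, which settles the case of the sphere. In general its elements are represented by maps from the suspension $\tilde\Sp^k/\tau=\Sigma\RP^{k-1}$ to $Sp$ that send both fixed points to $1$. For $k\leqslant6$ such a map deforms into $Sp(1)$, because the pair $(Sp,Sp(1))$ is $6$-connected. So $\KSp^{-1}_{\Z_2}(\tilde\T^7)$ is generated by the classes $\phi\circ\pi_I$, with $k=|I|\leqslant6$ and $\phi:\Sigma\RP^{k-1}\to Sp(1)$.

The class $\phi^*\omega$ lies in
\[
H^3_{\Z_2}(\tilde\Sp^k|\{0,\infty\},\Z)\simeq H^2(\RP^{k-1},\Z).
\]
This group is zero for $k\leqslant2$. For $k\geqslant3$ it is $\Z_2$, generated by $\delta(t^2{\bf 1}_0)$. Here $\delta$ is the coboundary from the Borel cohomology of the fixed point set, and ${\bf 1}_x$ is the indicator function of the fixed point $x$. For $k\geqslant5$ the generator has non-zero $\Sq^2$, so $\phi^*\omega=0$. For $k=3,4$ the generator equals $\phi^*\omega$ for some $\phi$, because $\Sp^3\to K(\Z,3)$ is a $4$-equivalence.

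By \eqref{eq:partial}, the image of $\partial_\NN$ is thus generated by the classes $e(\NN)\,\delta(t^2x_I)$ with $|I|=3,4$. At a fixed point $x$, the class $e(\NN)$ restricts to $f(x)\,t^4$. Hence
\[
e(\NN)\,\delta(t^2x_I)=\delta(t^6f\,x_I).
\]
Each class $\delta(t^6{\bf 1}_x)$ comes from the top class of the link $\RP^6$ of $x$ in $\ov X$. It is represented by a cochain dual to one $7$-cell, so it generates $H^7_{\Z_2}(X|X^\tau,\Z)$. Write $f=\sum_Ja_Jx_J$. Then $\delta(t^6f\,x_I)$ is identified with
\[
\sum_{x\in\{0,1\}^7}f(x)\,x_I\ \equiv\sum_{J\supset\{1,\dots,7\}\setminus I}a_J\pmod2 .
\]
By \eqref{eq:aI}, the coefficient $a_J$ is even for $|J|\geqslant5$. The sums with $|I|=3$ therefore all vanish if and only if $a_J$ is even for every $|J|=4$. In that case, the sums with $|I|=4$ all vanish if and only if $a_J$ is even for every $|J|=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
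By Lemma \ref{lem:dict}, we have to count the equivariant $\HH$-line bundles with $n_\NN=f$ and with given $c_2$.

Over $\tilde\T^d$, all such bundles have the same class in $K$-theory, and this class exists exactly when \eqref{eq:stable} and \eqref{eq:div} hold (Proposition \ref{prop:Ktorus}). Lemma \ref{lem:destab} then gives (i), as well as (ii) for $d\leqslant6$. Together with Lemma \ref{lem:partial} it gives (ii) for $d=7$.

Over $\tilde\Sp^d$ with $d=5,6,7$, Lemma \ref{lem:Ksphere} shows that $f(0)-f(\infty)$ is divisible by $\nu_d\geqslant2$. So $f$ is constant, and we may take the representative $f=0$. The same lemma then gives $[\NN]=[\HH_+]$. By Lemmas \ref{lem:destab} and \ref{lem:partial}, this class contains one line bundle for $d=5,6$ and two for $d=7$. This proves (iii).
\end{proof}

\begin{remark}
Lemma \ref{lem:destab} rests on the $6$-connectivity of $Sp/Sp(1)$. For $d\geqslant8$ there are further obstructions to the existence of a line bundle in a given class, and the classification in rank two is not obtained here.\rend
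\end{remark}

\end{document}
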